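\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathcal{A}}
\newcommand\M{\mathcal{M}}
\newcommand\W{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}
\newcommand\jn{\langle n\rangle}
\newcommand\Pac{P_{ac}(H)}

\title[Optimal decay estimates for discrete bi-Schr\"odinger operators]{Optimal decay estimates for discrete bi-Schr\"odinger operators on $\Z$ without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

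\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\ell^2(\Z)$, with $V$ real. We prove that the single condition $\sum_n\jn^3|V(n)|<\infty$ implies that the $\ell^1\to\ell^\infty$ norms of
\[
e^{-itH}\Pac,\qquad \cos(t\sqrt H)\Pac,\qquad \frac{\sin(t\sqrt H)}{t\sqrt H}\Pac
\]
are comparable, for large $|t|$, to $|t|^{-1/4}$, $|t|^{-1/3}$ and $|t|^{-1/2}$, respectively. Embedded eigenvalues and all threshold singularities are allowed. The same condition makes the wave operators bounded on $\ell^p(\Z)$ for $1<p<\infty$.

The condition is optimal. If the weight $\jn^3$ is replaced by any weight that is $o(|n|^3)$, all three estimates can fail, and the first two operators can decay arbitrarily slowly. This happens even with $V=O(\jn^{-4})$, regular thresholds and no embedded eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
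Let $(\Delta\phi)(n)=\phi(n+1)+\phi(n-1)-2\phi(n)$ be the Laplacian on $\Z$, and let $H=\Delta^2+V$, where $V$ is real and tends to zero at infinity. This bounded self-adjoint operator on $\ell^2(\Z)$ has essential spectrum $[0,16]$. It governs the fourth order Schr\"odinger equation and the beam equation on the lattice,
\[
i\partial_tu=Hu,\quad u(0)=\varphi_0,\qquad\text{and}\qquad
\partial_t^2v+Hv=0,\quad (v,\partial_tv)(0)=(\varphi_1,\varphi_2),
\]
whose solutions are
\[
u(t)=e^{-itH}\varphi_0,\qquad v(t)=\cos(t\sqrt H)\varphi_1+\frac{\sin(t\sqrt H)}{\sqrt H}\varphi_2 .
\]
Bound states do not disperse, so we study these operators on the range of $\Pac$, the projection onto the absolutely continuous subspace. We write $\jn=(1+n^2)^{1/2}$.

For the second order operator $-\Delta+V$ on $\Z$, the free $\ell^1\to\ell^\infty$ rate is $|t|^{-1/3}$ \cite{SK05}. After work of Pelinovsky and Stefanov \cite{PS08} and of Cuccagna and Tarulli \cite{CT09}, Egorova, Kopylova and Teschl \cite{EKT15} obtained this rate assuming only $\sum\jn|V(n)|<\infty$. For fourth order operators on the real line, decay estimates and bounds for wave operators were proved in \cite{SWY22,MWY24} for rapidly decaying potentials without positive eigenvalues.

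The study of $\Delta^2+V$ on $\Z$ was begun by Huang and Yao \cite{HY25a}. They obtained the rate $|t|^{-1/4}$ for $e^{-itH}\Pac$, and the rate $|t|^{-1/3}$ for $\cos(t\sqrt H)\Pac$ and $\frac{\sin(t\sqrt H)}{t\sqrt H}\Pac$, under three hypotheses: $|V(n)|\lesssim\jn^{-\beta}$ with $\beta>15$, there is no eigenvalue in $(0,16)$, and both thresholds are regular. In \cite{HY25b} they admitted threshold singularities, requiring $\beta>15$, $19$ or $27$ according to the type of the threshold $0$. In \cite{HY25c} they proved that the wave operators are bounded on $\ell^p$, $1<p<\infty$, for $\beta>17$, $19$ or $27$. Both later papers still exclude embedded eigenvalues. To our knowledge these are the best earlier results. The remarks after the main theorem of \cite{HY25b} ask for the minimal decay of $V$.

We answer this question and remove the spectral hypotheses.

\subsection{Main results}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Except in Section~\ref{sec:opt}, constants may depend on $V$, but not on time, position or energy. Our hypothesis is
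\begin{equation}\label{hyp}
V\text{ is real and}\quad \sum_{n\in\Z}\jn^3|V(n)|<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. Then $H$ has no singular continuous spectrum and only finitely many eigenvalues in $[0,16]$. For all $t\ne0$,
\begin{align}
\|e^{-itH}\Pac\|_{\ell^1\to\ell^\infty}&\lesssim|t|^{-1/4},\label{est1}\\
\|\cos(t\sqrt H)\Pac\|_{\ell^1\to\ell^\infty}&\lesssim|t|^{-1/3},\label{est2}\\
\Big\|\frac{\sin(t\sqrt H)}{t\sqrt H}\Pac\Big\|_{\ell^1\to\ell^\infty}&\lesssim|t|^{-1/2}.\label{est3}
\end{align}
For all sufficiently large $|t|$, the three reverse inequalities also hold.
\end{theorem}

The next theorem shows that \eqref{hyp} is optimal, even under the spectral hypotheses of \cite{HY25a}. We first recall the notion of regularity used there.

\begin{definition}
The threshold $0$ is \emph{regular} if no nonzero solution of $H\phi=0$ satisfies $\jn^{-s}\phi\in\ell^2$ for all $s>3/2$. The threshold $16$ is \emph{regular} if no nonzero solution of $H\phi=16\phi$ satisfies $\jn^{-s}\phi\in\ell^2$ for all $s>1/2$.
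\end{definition}

\begin{theorem}\label{thm:opt}
Let $w:\Z\to[1,\infty)$ satisfy $w(n)=o(|n|^3)$ as $|n|\to\infty$, and let $\eta:[0,\infty)\to(0,\infty)$ decrease to $0$. There is a real potential $V$ with
\[
|V(n)|\lesssim\jn^{-4},\qquad \sum_nw(n)|V(n)|<\infty,
\]
for which the following hold.
\begin{itemize}
\item[(i)] $H$ has no eigenvalue in $[0,16]$, and both thresholds are regular.
\item[(ii)] Neither $\langle e^{-itH}\Pac\delta_0,\delta_0\rangle$ nor $\langle\cos(t\sqrt H)\Pac\delta_0,\delta_0\rangle$ is $O(\eta(t))$ as $t\to\infty$.
\item[(iii)] The estimate \eqref{est3} fails.
\end{itemize}
\end{theorem}

Under \eqref{hyp} the potential is of trace class, so the wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}$ exist and are complete by the Kato--Rosenblum theorem.

\begin{theorem}\label{thm:wave}
Assume \eqref{hyp}. Then $W_\pm$ and $W_\pm^*$ are bounded on $\ell^p(\Z)$ for every $1<p<\infty$.
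\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] In the scale $|V(n)|\lesssim\jn^{-\beta}$, the estimates \eqref{est1}--\eqref{est3} hold for all potentials if and only if $\beta>4$.
\item[(ii)] Embedded eigenvalues do occur under \eqref{hyp}. Let $\lambda\in(0,16]$, let $\kappa>0$ satisfy $2\cosh\kappa-2=\sqrt\lambda$, and put $g(n)=e^{-\kappa|n|}$. The potential $V=\lambda-\Delta^2g/g$ is supported in $\{-1,0,1\}$, and $Hg=\lambda g$.
\item[(iii)] The rate in \eqref{est3} is faster than the rate $|t|^{-1/3}$ given for the same operator in \cite{HY25a,HY25b}.
\item[(iv)] Theorem~\ref{thm:wave} is in general false for $p=1,\infty$ \cite{HY25c}. Its hypothesis is also optimal. Take $V$ from Theorem~\ref{thm:opt} with $\eta(t)=1/\log(2+t)$. If $W_\pm$ were bounded on some $\ell^p$ with $2<p<\infty$, the identity $e^{-itH}\Pac=W_\pm e^{-it\Delta^2}W_\pm^*$ would give polynomial decay from $\ell^{p'}$ to $\ell^p$, contrary to (ii) of that theorem.
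\end{itemize}
\end{remark}

\subsection{The idea of proof}
The papers \cite{HY25a,HY25b,HY25c} expand the resolvent at the thresholds, and each term of an expansion costs decay of $V$. We use no such expansion. We work with Jost solutions, as is done for second order operators in \cite{DT79,GS04,EKT15}. For Jost solutions of higher order differential operators see \cite{BDT88}, and \cite{Hil20} for their use in dispersive estimates. Put $\lambda=(2-2\cos\theta)^2$.

\subsubsection{Jost solutions}
On each half-line there are two oscillating solutions and one decaying solution. We construct them with a Green function of size $O(m^3)$, uniformly in the energy, where $m$ is the position of the source. Their amplitudes have uniformly bounded variation in $\theta$.

\subsubsection{The scattering coefficients}
The generalized eigenfunctions are combinations of Jost solutions. We prove that each coefficient $\alpha$ satisfies $|\alpha|+\sin\theta\,|\alpha'|\lesssim1$. This weak bound suffices for the van der Corput lemma on dyadic intervals. Near $\theta=0$ we test the matching conditions against zero-energy solutions, a device that goes back to Klaus \cite{Kla88} in the second order case. The rescaled linear system has a limit as $\theta\to0$, and conservation of the Wronskian makes the limit invertible for every type of resonance. At positive energies we show that the plane of bounded solutions continues smoothly through each eigenvalue.

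\subsubsection{The counterexample}
Potentials with an embedded eigenvalue are dense in every topology given by a weight $w=o(|n|^3)$. A Baire category argument then produces a potential with no embedded eigenvalue whose spectral measure is nevertheless very concentrated. This use of category follows Simon \cite{Sim95}; see also \cite{Alo19}. Creating an eigenvalue by prescribing the eigenfunction is a familiar device for fourth order operators; see \cite{FSWY20}.

\subsection{The organization of the paper}
Section~\ref{sec:jost} constructs the Jost solutions and the spectral representation. Section~\ref{sec:coef} estimates the scattering coefficients. Theorems~\ref{thm:main} and~\ref{thm:wave} are proved in Sections~\ref{sec:main} and~\ref{sec:wave}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. We assume \eqref{hyp} in Sections~\ref{sec:jost}--\ref{sec:wave} unless stated otherwise.

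\section{Jost solutions and the spectral representation}\label{sec:jost}

\subsection{The free equation}
For $\theta\in[0,\pi]$ define $\mu$, $\lambda$ and $\kappa\ge0$ by
\[
\mu=2\sin(\theta/2)=2\sinh(\kappa/2),\qquad \lambda=\mu^4 .
\]
These are smooth functions of $\theta$, and $\lambda'=4\mu^2\sin\theta$. We have $\mu\asymp\kappa\asymp\theta$, and $\mu/\theta,\kappa/\theta\to1$ as $\theta\to0$. Moreover $\Delta e^{\pm i\theta n}=-\mu^2e^{\pm i\theta n}$ and $\Delta e^{\pm\kappa n}=\mu^2e^{\pm\kappa n}$.

A \emph{solution at energy $\lambda$} is any sequence satisfying $Hu=\lambda u$ pointwise. It is determined by its data $\mathbf u=(u(-1),u(0),u(1),u(2))\in\C^4$, which can be prescribed freely.

Let $\nabla u(n)=u(n+1)-u(n)$ and $(D^0,D^1,D^2,D^3)=(1,\nabla,\Delta,\nabla\Delta)$. Thus $D^j$ is a shift of $\nabla^j$. Define the Wronskian
\[
\W_n(u,v)=\sum_{j=0}^3(-1)^j\,D^ju(n)\,D^{3-j}v(n).
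\]
Direct computation gives Green's identity
\begin{equation}\label{green}
\W_n(u,v)-\W_{n-1}(u,v)=(u\,\Delta^2v-v\,\Delta^2u)(n).
\end{equation}
For two solutions at the same energy, $\W_n$ is therefore independent of $n$, and we write $\W$. The form $\W_0$ is a nondegenerate skew bilinear form in the data, which we also write $\W_0(\mathbf u,\mathbf v)$. The reflection $\tilde u(n)=u(1-n)$ satisfies
\begin{equation}\label{refl}
\W_n(\tilde u,\tilde v)=-\W_{-n}(u,v).
\end{equation}

The free solution with data $(0,0,0,1)$ is
\begin{equation}\label{K}
K(l)=K(l,\theta)=\frac1{2\mu^2}\Big(\frac{\sinh\kappa l}{\sinh\kappa}-\frac{\sin\theta l}{\sin\theta}\Big),
\end{equation}
extended by continuity to $\theta=0,\pi$. The sequence $K_+=K\mathbf 1_{l>0}$ satisfies $(\Delta^2-\lambda)K_+=\delta_0$. Its generating function is $z^2/((1-z)^4-\lambda z^2)$, so for $l\ge0$
\begin{equation}\label{Kser}
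K(l)=\sum_{j\ge0}\binom{l+2j+1}{4j+3}\lambda^j,\qquad 0\le\binom{l+2j+1}{4j+3}\le\frac{l^{4j+3}}{(4j+3)!}.
\end{equation}
To remove the exponential growth of $K$, we put
\[
G(n,m)=K_+(m-n)-e^{-\kappa n}K(m).
\]
As a function of $n$, this still satisfies $(\Delta^2-\lambda)G(\cdot,m)=\delta_m$.

We use two Banach algebras, $\A\subset C^1((0,\pi])$ and $\M\subset C^1((0,\pi))$, with norms
\[
\|a\|_\A=\sup|a|+\sup\theta|a'|+\int_0^\pi|a'|\,d\theta,\qquad
\|\alpha\|_\M=\sup|\alpha|+\sup\sin\theta\,|\alpha'| .
\]
Clearly $\|a\|_\M\le\|a\|_\A$, and elements of $\A$ extend continuously to $\theta=0$.

\begin{lemma}\label{lem:kernel}
For $n\ge0$ and $m\ge1$,
\[
\|e^{-(\kappa+i\theta)n}\|_\A\lesssim1,\qquad
\|e^{-\kappa m}K(m)\|_\A+\|e^{i\theta(m-n)}G(n,m)\|_\A\lesssim m^3 .
\]
\end{lemma}

\begin{proof}
The first bound holds because the derivative is $O(ne^{-c\theta n})$ for some $c>0$. For $n>m$ we have
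\[
e^{i\theta(m-n)}G(n,m)=-e^{-(\kappa+i\theta)(n-m)}\,e^{-\kappa m}K(m).
\]
It therefore suffices to treat $F=e^{-\kappa m}K(m)$ and $F=e^{i\theta(m-n)}G(n,m)$ with $0\le n\le m$. We claim that
\begin{equation}\label{Fbound}
|F|+m^{-1}|F'|\lesssim\min(m^3,\,m\theta^{-2}).
\end{equation}
This implies $\|F\|_\A\lesssim m^3$.

If $m\theta\le1$, then \eqref{Kser} gives $|K(l)|\lesssim m^3$ and $|\partial_\theta K(l)|\lesssim m^4$ for $0\le l\le m$, and \eqref{Fbound} follows. If $m\theta\ge1$, we use \eqref{K} and its consequence
\[
2\mu^2G(n,m)=-e^{-\kappa m}\frac{\sinh\kappa n}{\sinh\kappa}-\frac{\sin\theta(m-n)}{\sin\theta}+e^{-\kappa n}\frac{\sin\theta m}{\sin\theta},\qquad 0\le n\le m.
\]
Expand each quotient as a finite geometric sum. In both cases $2\mu^2F$ becomes a sum of at most $3m$ terms $\pm e^{-j\kappa+ik\theta}$, with $0\le j\le2m$ and $|k|\le2m$. This gives \eqref{Fbound}.
\end{proof}

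\subsection{Jost solutions}

\begin{proposition}\label{prop:jost}
For $\theta\in(0,\pi]$ there are solutions at energy $\lambda$ of the form
\[
f_\pm(n,\theta)=e^{\pm i\theta n}a_\pm(n,\theta),\qquad g_\pm(n,\theta)=e^{\mp\kappa n}b_\pm(n,\theta),
\]
with the following properties.
\begin{itemize}
\item[(i)] For each $n_0\in\Z$, the norms $\|a_\pm(n,\cdot)\|_\A$ and $\|b_\pm(n,\cdot)\|_\A$ are bounded for $\pm n\ge n_0$.
\item[(ii)] $a_\pm(n,\theta)\to1$ and $b_\pm(n,\theta)\to1$ as $n\to\pm\infty$, uniformly in $\theta$.
\item[(iii)] $g_\pm$ is real, and $f_\pm(\cdot,\pi)$ is real.
\item[(iv)] For each $n$, $g_\pm(n)$ is an analytic function of $\lambda$ in a neighborhood of $(0,16]$.
\end{itemize}
\end{proposition}

\begin{proof}
By symmetry we treat the sign $+$. For $n\ge N$ consider the equations
\begin{align*}
b(n)&=1-\sum_{m>n}e^{-\kappa(m-n)}K(m-n)V(m)b(m),\\
a(n)&=1-\sum_{m\ge N}e^{i\theta(m-n)}G(n,m)V(m)a(m).
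\end{align*}
Choose $N\ge1$ so that $\sum_{m\ge N}m^3|V(m)|$ is small. By Lemma~\ref{lem:kernel}, both equations are solved by contraction in the space of bounded $\A$-valued sequences.

The sequences $g=e^{-\kappa n}b$ and $f=e^{i\theta n}a$ satisfy $Hu=\lambda u$ at all sites $n\ge N+2$. We extend them to solutions on $\Z$ by the recurrence, whose coefficients are smooth in $\theta$. Then (i) holds for $a$ and $b$, and (ii) holds for $b$. The equation for $g$ is real, and the equation for $f$ is real at $\theta=0$ and $\theta=\pi$.

To obtain (ii) for the oscillating solution, we subtract a multiple of $g$. Put $\gamma=\sum_{m\ge N}V(m)K(m,0)f(m,0)\in\R$. For $n\ge N$,
\[
f(n,\theta)-e^{i\theta n}-\gamma e^{-\kappa n}
=-\sum_{m\ge N}V(m)\big[G(n,m)f(m,\theta)+e^{-\kappa n}K(m,0)f(m,0)\big].
\]
The bracket is $O(m^3)$, uniformly in $n$ and $\theta$. For $n>m$ it equals
\[
e^{-\kappa n}\big[K(m,0)f(m,0)-K(m,\theta)f(m,\theta)\big].
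\]
For fixed $m$ this tends to $0$ as $n\to\infty$, uniformly in $\theta$, by continuity at $\theta=0$. By dominated convergence and Lemma~\ref{lem:kernel}, the solutions $f_+=f-\gamma g$ and $g_+=g$ satisfy (i)--(iii).

Finally, $K(l)$ is a polynomial in $\lambda$, and $\kappa$ is analytic near any $\lambda_0\in(0,16]$. For complex $\lambda$ near $\lambda_0$ we have $|\operatorname{Im}\theta|<\operatorname{Re}\kappa$, and hence $|e^{-\kappa l}K(l)|\lesssim l$. The Volterra series for $b$ converges uniformly there, which proves (iv).
\end{proof}

Evaluating Wronskians at $\pm\infty$, we find
\begin{equation}\label{wr}
\W(f_\pm,g_\pm)=\W(\bar f_\pm,g_\pm)=0,\qquad \W(f_\pm,\bar f_\pm)=\pm4i\mu^2\sin\theta .
\end{equation}
Let $g_\pm^\perp$ be the three-dimensional space of solutions $u$ with $\W(u,g_\pm)=0$. For $0<\theta<\pi$, \eqref{wr} shows that $\bar f_\pm,f_\pm,g_\pm$ is a basis of $g_\pm^\perp$. Any solution bounded at $\pm\infty$ belongs to $g_\pm^\perp$, since $g_\pm$ decays there. Thus the bounded solutions are exactly the elements of $g_+^\perp\cap g_-^\perp$. Each has the two expansions
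\begin{equation}\label{expand}
u=p_+\bar f_++q_+f_++r_+g_+=p_-\bar f_-+q_-f_-+r_-g_- .
\end{equation}
We regard $p=(p_+,p_-)$, $q$ and $r$ as vectors in $\C^2$. Computing $\W(u,\bar u)$ from both expansions gives $|q|=|p|$.

Let $\Theta$ be the set of $\theta\in(0,\pi]$ at which $g_+$ and $g_-$ are proportional. For $\theta<\pi$, an $\ell^2$ solution has $p=q=0$, so $\lambda$ is an eigenvalue exactly when $\theta\in\Theta$. If $\theta\in(0,\pi)\setminus\Theta$, the bounded solutions form a plane, and $p=0$ forces $q=0$ and then $u=0$. Hence $p$ is a coordinate on this plane, and
\[
q=S(\theta)p,\qquad r=E(\theta)p
\]
for $2\times2$ matrices $S$ and $E$, with $S$ unitary. We denote by $\psi_+$ and $\psi_-$ the bounded solutions with $p=(1,0)$ and $p=(0,1)$.

\subsection{The spectral representation}
Let $R_0(z)$ and $R_V(z)$ be the resolvents of $\Delta^2$ and $H$. The identity $R_0(z^2)=\frac1{2z}\big((-\Delta-z)^{-1}-(-\Delta+z)^{-1}\big)$ gives the boundary values
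\begin{equation}\label{R0}
R_0^\pm(\lambda)(n,m)=\frac1{4\mu^2}\Big(\frac{\pm ie^{\pm i\theta|n-m|}}{\sin\theta}-\frac{e^{-\kappa|n-m|}}{\sinh\kappa}\Big),\qquad 0<\lambda<16 .
\end{equation}
Near a point of $(0,16)$, in either closed half-plane, the kernel of $R_0(z)$ is uniformly bounded and each entry is continuous in $z$. The following standard lemma is stated under a weaker hypothesis, because we need it again in Section~\ref{sec:opt}.

\begin{lemma}\label{lem:lap}
Let $V$ be real with $\sum\jn|V(n)|<\infty$. Near any $\lambda\in(0,16)$ that is not an eigenvalue, the kernel of $R_V(z)$ has the same boundedness and continuity properties. In particular, $H$ has no singular continuous spectrum.
\end{lemma}

\begin{proof}
Write $V=Uv^2$ with $v\ge0$ and $U(n)=\pm1$. The operator $vR_0(z)v$ is continuous in the Hilbert--Schmidt norm up to the real axis, and
\[
R_V=R_0-R_0v(U+vR_0v)^{-1}vR_0 .
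\]
By the Fredholm alternative and complex conjugation, it suffices to show that $U+vR_0^+(\lambda)v$ is injective.

Let $\varphi$ lie in its kernel and put $u=-R_0^+v\varphi$. Then $u$ is bounded, $v\varphi=Vu$, and $Hu=\lambda u$. Since $\operatorname{Im}\langle R_0^+v\varphi,v\varphi\rangle=0$, formula \eqref{R0} gives $\sum_me^{\pm i\theta m}V(m)u(m)=0$. Inserting this in $u=-R_0^+Vu$, we obtain
\[
|u(n)|\lesssim\sum_{|m|>|n|}|V(m)|+\sum_me^{-\kappa|n-m|}|V(m)| .
\]
So $u\in\ell^1$. As $\lambda$ is not an eigenvalue, $u=0$, and hence $\varphi=-Uvu=0$.

By Stone's formula, the singular spectral measures are carried by the countable set consisting of the eigenvalues and the two thresholds.
\end{proof}

For $\theta\in(0,\pi)\setminus\Theta$, the sequence $u=(I-R_V^+V)e^{\mp i\theta\,\cdot}$ is a bounded solution satisfying $u=e^{\mp i\theta\,\cdot}-R_0^+Vu$. By \eqref{R0}, the last term is asymptotic to a multiple of $e^{i\theta|n|}$ at each end. Therefore
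\begin{equation}\label{LS}
\psi_\pm=(I-R_V^+(\lambda)V)\,e^{\mp i\theta\,\cdot}.
\end{equation}
We also have the identities
\begin{gather*}
R_V^+-R_V^-=(I-R_V^+V)(R_0^+-R_0^-)(I-VR_V^-),\\
\frac{\lambda'}{2\pi i}(R_0^+-R_0^-)(n,m)=\frac1{2\pi}\sum_\pm e^{\pm i\theta(n-m)} .
\end{gather*}
The first follows from the resolvent equation at nonreal energies by dominated convergence. Stone's formula now gives, for every bounded Borel function $F$,
\begin{equation}\label{spec}
\big(F(H)\Pac\big)(n,m)=\frac1{2\pi}\int_0^\pi F(\lambda)\sum_\pm\psi_\pm(n,\theta)\overline{\psi_\pm(m,\theta)}\,d\theta .
\end{equation}

\section{Estimates of the scattering coefficients}\label{sec:coef}

The main step of the paper is the following theorem.

\begin{theorem}\label{thm:coef}
The set $\Theta$ is finite, and the entries of $S$ and $E$ extend to elements of $\M$.
\end{theorem}

By compactness, it suffices to prove this near each point of $[0,\pi]$. We do so in Propositions~\ref{prop:low} and~\ref{prop:high}.

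\subsection{Solutions at zero energy}
We begin with a lemma of Levinson type.

\begin{lemma}\label{lem:zero}
For $k=0,1,2,3$ there is a real solution $u_k$ of $Hu=0$ such that
\[
\nabla^j\big(u_k-n^k/k!\big)=o(n^{k-j})\quad\text{as }n\to+\infty,\qquad 0\le j\le3 .
\]
\end{lemma}

\begin{proof}
On sequences indexed by $n\ge N\ge1$, the operators
\[
Ph(n)=\sum_{N\le m<n}h(m),\qquad Qh(n)=-\sum_{m\ge n}h(m)
\]
are right inverses of $\nabla$, and $|Q^ih(n)|\le\sum_{m\ge n}m^{i-1}|h(m)|$. Since $\nabla^4u(n)=\Delta^2u(n+2)$, it suffices to solve
\[
u=n^k/k!-P^kQ^{4-k}h_u,\qquad h_u(m)=V(m+2)u(m+2),
\]
and to extend $u$ by the recurrence. Put $\|u\|=\sup_{n\ge N}n^{-k}|u(n)|$ and $\epsilon(n)=\sum_{m\ge n}m^3|V(m)|$. Then
\[
|Q^ih_u(n)|\lesssim n^{k+i-4}\epsilon(n)\|u\|,\qquad 1\le i\le4-k .
\]
For large $N$ the equation is thus solved by contraction. The $j$-th difference of $P^kQ^{4-k}h_u$ is $P^{k-j}Q^{4-k}h_u$ if $j\le k$, and $Q^{4-j}h_u$ if $j>k$. Both are $o(n^{k-j})$.
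\end{proof}

The $u_k$ form a basis of the zero-energy solutions, and there is a similar basis at $-\infty$. For $0\le d\le3$, let $\cZ_d$ be the space of real zero-energy solutions that are $O(\jn^d)$ on all of $\Z$. Put $\cZ_{-1}=\{0\}$. Each $\phi\in\cZ_d$ is a combination of $u_0,\dots,u_d$. Hence the limits $y_\pm=\lim_{n\to\pm\infty}d!\,\phi(n)/|n|^d$ exist, and
\begin{equation}\label{phiasy}
\nabla^j\big(\phi-y_\pm|n|^d/d!\big)=o(|n|^{d-j})\quad\text{as }n\to\pm\infty,\qquad 0\le j\le3 .
\end{equation}
Define $L_d:\cZ_d\to\R^2$ by $L_d\phi=(y_+,y_-)$, and let $Y_d$ be its range. The kernel of $L_d$ is $\cZ_{d-1}$, and $\dim\cZ_3=4$. Therefore $\sum_d\dim Y_d=4$.

The spaces $Y_d$ encode the resonance type of the threshold $0$. We need only one fact about them.

\begin{lemma}\label{lem:orth}
For $0\le d\le3$, $Y_{3-d}$ is the orthogonal complement of $Y_d$ in $\R^2$.
\end{lemma}

\begin{proof}
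Let $\phi\in\cZ_d$ and $\phi'\in\cZ_{3-d}$, with $y=L_d\phi$ and $y'=L_{3-d}\phi'$. By \eqref{phiasy}, only the term $j=d$ of $\W_n(\phi,\phi')$ survives as $n\to+\infty$. Thus $\W(\phi,\phi')=(-1)^dy_+y_+'$. Letting $n\to-\infty$ and using \eqref{refl}, we get $\W(\phi,\phi')=-(-1)^dy_-y_-'$.

Hence $y\cdot y'=0$. It follows that $\dim Y_d+\dim Y_{3-d}\le2$. Equality holds because the four dimensions add up to $4$.
\end{proof}

\subsection{The threshold $0$}
For the rest of the paper, fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{lem:pair}
Let $\phi\in\cZ_d$ and $L_d\phi=(y_+,y_-)$. Let $(h_\pm,\zeta)$ be one of the pairs $(\bar f_\pm,i)$, $(f_\pm,-i)$, $(g_\pm,1)$. Then $F_\pm(\theta)=\pm\theta^{d-3}\W_0(h_\pm,\phi)$ satisfies
\[
|F_\pm|+\theta|F_\pm'|\lesssim1\quad\text{for small }\theta,\qquad \lim_{\theta\to0}F_\pm(\theta)=\zeta^{3-d}y_\pm .
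\]
\end{lemma}

\begin{proof}
Consider the sign $+$. Write $h=h_+$, and let $h^0$ be the corresponding free solution $e^{-i\theta n}$, $e^{i\theta n}$ or $e^{-\kappa n}$. Proposition~\ref{prop:jost} gives
\begin{equation}\label{hprop}
\sup_{1\le n\le3/\theta}\big(|h|+\theta|\partial_\theta h|\big)\lesssim1,\qquad
\lim_{\theta\to0}\ \theta\sum_{1\le n\le3/\theta}|h-h^0|=0 .
\end{equation}
Let $\chi_R(n)=\chi(n/R)$ with $R\ge2$. Apply \eqref{green} to $h$ and $\chi_R\phi$, and sum over $n\ge1$. Since $Hh=\lambda h$ and $H\phi=0$, we obtain
\begin{equation}\label{cut}
\W_0(h,\phi)=\sum_{n\ge1}h(n)\,\big(\lambda\chi_R\phi-[\Delta^2,\chi_R]\phi\big)(n).
\end{equation}
The commutator term is supported in $R-2\le n\le2R+2$. By the discrete Leibniz rule, it is a sum of products of a difference of $\chi_R$ of order $k\ge1$ and a difference of $\phi$ of order $4-k$. By \eqref{phiasy} it is $O(R^{d-4})$.

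For $R=1/\theta$, the sum in \eqref{cut} therefore has at most $3/\theta$ nonzero terms, each of size $O(\theta^{4-d})$. This bounds $F_+$. Differentiating \eqref{cut} in $\theta$ with $R$ fixed, and then setting $R=1/\theta$, bounds $\theta F_+'$ in the same way.

To find the limit, take $R=1/\theta$ in \eqref{cut}. Replace $h$ by $h^0$ and $\phi$ by $\phi^0=y_+n^d/d!$. By \eqref{hprop} and \eqref{phiasy}, the sum changes by $o(\theta^{3-d})$. By \eqref{cut} with $V=0$, the new sum is $\W_0(h^0,\phi^0)$. Now $(-1)^jD^jh^0(0)=(\zeta\theta)^j(1+o(1))$, while $D^{3-j}\phi^0$ vanishes for $j<3-d$ and equals $y_+$ for $j=3-d$. Hence
\[
\W_0(h^0,\phi^0)=(\zeta\theta)^{3-d}y_++o(\theta^{3-d}).
\]
For the sign $-$, the reflected solution $\tilde h_-$ also satisfies \eqref{hprop}. The same argument applies to it, and \eqref{refl} accounts for the sign in $F_-$.
\end{proof}

\begin{proposition}\label{prop:low}
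There is $\theta_1>0$ such that $(0,\theta_1]\cap\Theta=\varnothing$, and on this interval
\[
|S|+|E|+\theta(|S'|+|E'|)\lesssim1 .
\]
\end{proposition}

\begin{proof}
For each $d$, choose elements of $\cZ_d$ that $L_d$ maps bijectively to a basis of $Y_d$. Together these four solutions form a basis of $\cZ_3$. Since $\W_0$ is nondegenerate, the two expressions in \eqref{expand} agree exactly when their difference has zero $\W_0$-pairing with each of the four.

Multiply the equation belonging to $\phi\in\cZ_d$ by $\theta^{d-3}$. We obtain a system
\[
M(\theta)\binom qr=N(\theta)p
\]
with $M$ of size $4\times4$. By Lemma~\ref{lem:pair}, the matrices $M$, $N$, $\theta M'$ and $\theta N'$ are bounded, and $M(\theta)$ has a limit $M(0)$. The row of $M(0)$ belonging to $\phi\in\cZ_d$ is the linear form
\[
(q,r)\mapsto L_d\phi\cdot\big((-i)^{3-d}q+r\big).
\]

We show that $M(0)$ is invertible. Let $(q,r)$ lie in its kernel, and put $z_k=(-i)^kq+r$. Then $z_k$ is orthogonal to the real space $Y_{3-k}$. By Lemma~\ref{lem:orth}, $z_k$ lies in the complexification of $Y_k$. Therefore, in the Hermitian product of $\C^2$,
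\[
0=\langle z_0,z_3\rangle+\langle z_2,z_1\rangle
=\langle q+r,\,iq+r\rangle+\langle -q+r,\,-iq+r\rangle=2|r|^2-2i|q|^2 .
\]
Hence $q=r=0$.

So $M(\theta)^{-1}$ exists and is bounded for small $\theta$. An eigenfunction would give a solution with $p=0$ and $r\ne0$, so there is none. The bounds follow from $\binom SE=M^{-1}N$.
\end{proof}

\subsection{Embedded eigenvalues and the threshold $16$}

\begin{proposition}\label{prop:high}
Every $\theta_0\in(0,\pi]$ has a neighborhood $J$ in $(0,\pi]$ such that $J\cap\Theta\subset\{\theta_0\}$, the matrices $S$ and $E$ extend to $C^1$ functions on $J\cap(0,\pi)$, and there
\[
|S|+|E|+\sin\theta\,(|S'|+|E'|)\lesssim1 .
\]
\end{proposition}

\begin{proof}
We take $J$ to be a small compact interval, and write $\sigma=\sin\theta$ and $\lambda_0=\lambda(\theta_0)$.

\emph{Step 1: a smooth plane of solutions.}
If $\theta_0\notin\Theta$, put $\mathbf h=\mathbf g_-$. If $\theta_0\in\Theta$, let $g=g_+(\cdot,\theta_0)=\gamma g_-(\cdot,\theta_0)$, with $\gamma\in\R\setminus\{0\}$, and put
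\[
\mathbf h=\frac{\mathbf g_+-\gamma\mathbf g_-}{\lambda-\lambda_0}.
\]
This vector is smooth on $J$ by Proposition~\ref{prop:jost}(iv). Summing \eqref{green} over the two half-lines gives
\[
\W_0(\mathbf h,\mathbf g)=\sum_{n\ge1}g_+(n,\theta)g(n)+\gamma\sum_{n\le0}g_-(n,\theta)g(n).
\]
Letting $\theta\to\theta_0$, we obtain
\begin{equation}\label{norm}
\W_0(\mathbf h(\theta_0),\mathbf g)=\|g\|_{\ell^2}^2\ne0 .
\end{equation}
In either case, $\mathbf g_+$ and $\mathbf h$ are real and linearly independent on $J$, and their span contains $\mathbf g_-$. For $\theta\ne\theta_0$ their span equals that of $\mathbf g_+$ and $\mathbf g_-$. Hence $J\cap\Theta\subset\{\theta_0\}$.

Let $\mathcal B(\theta)$ be the plane of solutions whose data are $\W_0$-orthogonal to $\mathbf g_+$ and $\mathbf h$. It has a real basis $v_1,v_2$ whose data are smooth on $J$. It is contained in $g_+^\perp\cap g_-^\perp$, with equality when $\theta\notin\Theta$. By \eqref{norm}, no nonzero element of $\mathcal B(\theta)$ is a multiple of both $g_+$ and $g_-$, even at $\theta_0$.

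\emph{Step 2: real coordinates.}
Write $f_\pm=c_\pm+i\sigma s_\pm$, with $c_\pm$ and $s_\pm$ real solutions. The data of $f_\pm$ are $C^1$ on $J$ and are real at $\theta=\pi$. Hence $\mathbf c_\pm$ and $\sigma\mathbf s_\pm$ are $C^1$ on $J$, and $\mathbf s_\pm$ extends continuously to all of $J$. By \eqref{wr} and continuity,
\[
\W(c_\pm,s_\pm)=\mp2\mu^2,\qquad \W(c_\pm,g_\pm)=\W(s_\pm,g_\pm)=0\quad\text{on }J .
\]
So $c_\pm,s_\pm,g_\pm$ is a basis of $g_\pm^\perp$ throughout $J$. Define real $2\times2$ matrices $A,B,C$ by
\begin{equation}\label{ABC}
v_x:=x_1v_1+x_2v_2=(Ax)_\pm c_\pm+(Bx)_\pm s_\pm+(Cx)_\pm g_\pm,\qquad x\in\C^2 .
\end{equation}
Then
\[
(Ax)_\pm=\mp\frac{\W(v_x,s_\pm)}{2\mu^2},\qquad (Bx)_\pm=\mp\frac{\W(c_\pm,v_x)}{2\mu^2}.
\]
Thus $A$ is continuous on $J$, and $\sigma A$ and $B$ are $C^1$ on $J$. It follows that $\sigma A'$ is bounded, as is $\sigma\mathbf s_\pm'$. Since $\mathbf g_\pm$ is smooth and nonzero, \eqref{ABC} shows that $C$ and $\sigma C'$ are bounded as well.

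If $Ax=Bx=0$, then $v_x$ is a multiple of both $g_+$ and $g_-$, so $x=0$ by Step 1. By compactness,
\[
|Ax|^2+|Bx|^2\gtrsim|x|^2\quad\text{on }J .
\]
Computing $\W(v_x,v_y)$ from both expansions in \eqref{ABC} gives $Ax\cdot By=Bx\cdot Ay$. That is, $A^TB=B^TA$.

\emph{Step 3: inversion.}
The matrix $\Lambda=\sigma A+iB$ is $C^1$ on $J$. By Step 2,
\[
|\Lambda x|^2=\sigma^2|Ax|^2+|Bx|^2\gtrsim\sigma^2|x|^2 .
\]
Hence $X=\sigma\Lambda^{-1}$ is bounded on $J\cap(0,\pi)$, and so is $\sigma X'=\sigma'X-X\Lambda'X$. Comparing \eqref{ABC} with \eqref{expand}, we find $p=\Lambda x/(2\sigma)$, $q=Ax-p$ and $r=Cx$. Therefore
\[
S=2AX-I,\qquad E=2CX .
\]
These formulas give the required extension and bounds.
\end{proof}

This completes the proof of Theorem~\ref{thm:coef}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The spectral statements follow from Lemma~\ref{lem:lap} and the finiteness of $\Theta$.

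For $n\ge0$ we use the first expansion in \eqref{expand} and write $g_+=e^{i\theta n}\,e^{-(\kappa+i\theta)n}b_+$. For $n<0$ we use the second expansion in the same way. By Lemma~\ref{lem:kernel}, Proposition~\ref{prop:jost} and Theorem~\ref{thm:coef}, on each of the two half-lines $\psi_\pm(n,\theta)$ is a sum of at most three terms of the form
\begin{equation}\label{form}
e^{\pm i\theta n}a(n,\theta)\alpha(\theta),\qquad \sup_n\|a(n,\cdot)\|_\A<\infty,\qquad \alpha\in\M .
\end{equation}
By \eqref{spec}, the kernel of $F(H)\Pac$ is then a sum of a bounded number of integrals
\[
\int_0^\pi F(\lambda)e^{iy\theta}\alpha(\theta)\,d\theta,
\]
where $y\in\Z$ and $\|\alpha\|_\M\lesssim1$, uniformly in $n$ and $m$.

\subsection{The upper bounds}
The $\ell^1\to\ell^\infty$ norm of an operator is the supremum of its kernel in absolute value. All three operators have norm at most $1$, so we may assume $|t|\ge2$. Since $\sqrt\lambda=\mu^2$, the estimates \eqref{est1}--\eqref{est3} follow from the next lemma.

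\begin{lemma}
If $\|\alpha\|_\M\le1$, $y\in\R$ and $|t|\ge2$, then
\begin{gather*}
\Big|\int_0^\pi e^{i(y\theta-t\lambda)}\alpha\,d\theta\Big|\lesssim|t|^{-1/4},\qquad
\Big|\int_0^\pi e^{i(y\theta-t\mu^2)}\alpha\,d\theta\Big|\lesssim|t|^{-1/3},\\
\int_0^\pi\Big|\frac{\sin(t\mu^2)}{t\mu^2}\,\alpha\Big|\,d\theta\lesssim|t|^{-1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
The last integrand is $O(\min(1,|t|^{-1}\theta^{-2}))$, which gives the third bound.

For the other two we use the van der Corput lemma \cite[Chapter VIII, \S1.2]{Ste93}: if $\Phi$ is real, $k\ge2$ and $|\Phi^{(k)}|\ge\rho$ on an interval $J$, then
\[
\Big|\int_Je^{i\Phi}\alpha\Big|\le C_k\,\rho^{-1/k}\Big(\sup_J|\alpha|+\int_J|\alpha'|\Big).
\]
Divide $(0,\pi/4]$ and $[3\pi/4,\pi)$ into intervals of length $\asymp2^{-j}$ at distance $\asymp2^{-j}$ from $0$ and $\pi$, respectively. On each of them, and on $[\pi/4,3\pi/4]$, the variation of $\alpha$ is $O(1)$. We have
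\[
\lambda''=8(1-\cos\theta)(1+2\cos\theta),\qquad (\mu^2)''=2\cos\theta .
\]
Each of these functions has exactly one zero in $(0,\pi]$. The zero is simple and lies in $(\pi/4,3\pi/4)$. Using $k=3$ near it and $k=2$ elsewhere, we see that $[\pi/4,3\pi/4]$ contributes $O(|t|^{-1/3})$ to both integrals.

The interval $[3\pi/4,\pi)$ for both phases, and the interval $(0,\pi/4]$ for the phase $\mu^2$, contribute at most a constant times
\[
\sum_{j\ge0}\min(2^{-j},|t|^{-1/2})\lesssim|t|^{-1/2}\log|t|\lesssim|t|^{-1/3}.
\]
Finally, $\lambda''\asymp\theta^2$ on $(0,\pi/4]$. The remaining contribution is therefore at most a constant times $\sum_{j\ge0}\min(2^{-j},2^j|t|^{-1/2})\lesssim|t|^{-1/4}$.
\end{proof}

\subsection{The lower bounds}
As $n\to+\infty$ we have, boundedly and for almost every $\theta$,
\[
\psi_+=e^{-i\theta n}+S_{++}e^{i\theta n}+o(1),\qquad \psi_-=S_{+-}e^{i\theta n}+o(1).
\]
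Here $|S_{++}|^2+|S_{+-}|^2=1$, because $S$ is unitary. By \eqref{spec} and the Riemann--Lebesgue lemma,
\[
\lim_{k\to+\infty}\big(F(H)\Pac\big)(n+k,m+k)=\frac1\pi\int_0^\pi F(\lambda)\cos\big(\theta(n-m)\big)\,d\theta=F(\Delta^2)(n,m).
\]
Thus $\|F(H)\Pac\|_{\ell^1\to\ell^\infty}\ge\|F(\Delta^2)\|_{\ell^1\to\ell^\infty}$. It remains to treat $V=0$, and we may take $t>0$.

By stationary phase and by dominated convergence, respectively, as $t\to\infty$,
\[
t^{1/4}\!\int_0^\pi e^{-it\lambda}d\theta\to\int_0^\infty e^{-ix^4}dx\ne0,\qquad
t^{1/2}\!\int_0^\pi\frac{\sin(t\mu^2)}{t\mu^2}\,d\theta\to\int_0^\infty\frac{\sin x^2}{x^2}\,dx\ne0 .
\]
These give the reverse of \eqref{est1} and of \eqref{est3}. For the cosine, we have
\[
\cos(t\Delta)(n,0)=J_n(2t)\cos(2t-n\pi/2),
\]
and the Bessel function satisfies $J_n(x)\asymp x^{-1/3}$ for $|n-x|\le1$ and large $x$ \cite[\S\S8.2, 8.42]{Wat44}. For one of the integers $n=\lfloor2t\rfloor$ and $n=\lfloor2t\rfloor+1$, the cosine factor has modulus at least $1/\sqrt2$. This gives the reverse of \eqref{est2}. \qed

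\section{Proof of Theorem~\ref{thm:wave}}\label{sec:wave}

Since $W_+\varphi=\overline{W_-\bar\varphi}$, and by duality, it suffices to treat $W_-$. Put $\hat\varphi(\xi)=\sum_n\varphi(n)e^{-in\xi}$. Duhamel's formula and Abel summation give
\[
W_-\varphi=\varphi-\lim_{\eps\downarrow0}\frac1{2\pi}\int_{-\pi}^\pi\hat\varphi(\xi)\,R_V\big(\lambda(|\xi|)+i\eps\big)Ve^{i\xi\,\cdot}\,d\xi .
\]
Suppose that $\hat\varphi$ is smooth and vanishes near the finite set where $|\xi|\in\Theta\cup\{0,\pi\}$. Then Lemma~\ref{lem:lap} and \eqref{LS} yield
\[
W_-\varphi(n)=\frac1{2\pi}\int_0^\pi\sum_\pm\psi_\pm(n,\theta)\hat\varphi(\mp\theta)\,d\theta .
\]
As $\psi_\pm$ is bounded, this formula extends to all $\varphi\in\ell^2$. Let $\varphi\in\ell^2\cap\ell^p$. By \eqref{form}, and after reflections, it suffices to bound in $\ell^p$ the sequence
\[
T\varphi(n)=\int_0^\pi e^{in\theta}a(n,\theta)\alpha(\theta)\hat\varphi(\theta)\,d\theta .
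\]

The Marcinkiewicz theorem on $\Z$ \cite[Chapter 8]{EG77} states that a bounded function on $[-\pi,\pi]$ is a Fourier multiplier of $\ell^p$, $1<p<\infty$, if its variations on the intervals $\pm[2^{-j-1}\pi,2^{-j}\pi]$ are uniformly bounded. Apply it to $\alpha\mathbf 1_{(0,\pi/2)}$ and, after translation by $\pi$, to $\alpha\mathbf 1_{(\pi/2,\pi)}$. We get $\alpha\mathbf 1_{(0,\pi)}\hat\varphi=\hat\zeta$ with $\|\zeta\|_{\ell^p}\lesssim\|\varphi\|_{\ell^p}$. Integration by parts in $\theta$ then gives
\[
|T\varphi(n)|\le\|a(n,\cdot)\|_\A\sup_{0\le\xi\le\pi}\Big|\int_0^\xi e^{in\theta}\hat\zeta(\theta)\,d\theta\Big|\lesssim|\zeta(n)|+\mathcal C\zeta(n),
\]
where
\[
\mathcal C\zeta(n)=\sup_{|\xi|\le\pi}\Big|\sum_{m\ne n}\frac{e^{i\xi m}\zeta(m)}{n-m}\Big| .
\]

By the Carleson--Hunt theorem \cite[Chapter 6]{Gra14}, the maximal operator
\[
Z\mapsto\sup_{\xi\in\R}\Big|\mathrm{p.v.}\int\frac{e^{i\xi y}Z(y)}{x-y}\,dy\Big|
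\]
is bounded on $L^p(\R)$ for $1<p<\infty$. Take $Z=\sum_m\zeta(m)\mathbf 1_{[m-1/4,m+1/4]}$. For $x\in[n+\frac38,n+\frac58]$ and $|\xi|\le\pi$, the integral equals
\[
\frac{2\sin(\xi/4)}\xi\sum_{m\ne n}\frac{e^{i\xi m}\zeta(m)}{n-m}+O\Big(\sum_m\frac{|\zeta(m)|}{\langle n-m\rangle^2}\Big).
\]
The first factor is bounded below, and the error is a convolution with an $\ell^1$ sequence. Hence $\mathcal C$ is bounded on $\ell^p$, and so is $T$. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

Let $C_0$ be the absolute constant supplied by Lemma~\ref{lem:embed} below. Let $\mathcal X$ be the set of real potentials with
\[
V(n)=0\ \ (n<0),\qquad |V(n)|\le C_0n^{-4}\ \ (n\ge2),\qquad \sum_nw(n)|V(n)|<\infty .
\]
With the metric $\sum w|V-V'|$ it is a complete metric space, in which the finitely supported potentials are dense. Lemma~\ref{lem:lap} applies to every $V\in\mathcal X$.

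For $V\in\mathcal X$ and $\lambda\in[0,16]$, let $u_\lambda$ be the solution at energy $\lambda$ that equals $e^{\kappa n}$ for $n\le1$. Let $\nu_n$ be the spectral measure of $H$ associated with $\delta_n$.

\subsection{The spectral hypotheses are generic}

\begin{lemma}\label{lem:generic}
Let $\mathcal G$ be the set of $V\in\mathcal X$ such that
\begin{itemize}
\item[(a)] $H$ has no eigenvalue in $(0,16)$;
\item[(b)] $Hu=0$ has no nonzero solution with $\jn^{-2}u\in\ell^2$;
\item[(c)] $Hu=16u$ has no nonzero solution with $\jn^{-1}u\in\ell^2$.
\end{itemize}
Then $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal X$.
\end{lemma}

\begin{proof}
It suffices to consider real solutions. Since $V=0$ for $n<0$, an eigenfunction in (a) is a multiple of $u_\lambda$. For $n\le1$, a solution in (b) equals $x+yn$, and a solution in (c) equals $x(-1)^n+ye^{\kappa n}$.

Let $\mathcal U_j$ be the set of $V$ for which $\|u_\lambda\|_{\ell^2}>j$ for all $\lambda\in[1/j,16-1/j]$, and for which the weighted norms in (b) and (c) exceed $j$ for all solutions of the above forms with $x^2+y^2=1$. These norms, which may be infinite, are lower semicontinuous in $V$ and the parameters. The parameters range over compact sets. So $\mathcal U_j$ is open, and $\mathcal G=\bigcap_j\mathcal U_j$.

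For density, fix a finitely supported $V\in\mathcal X$ and vary $\tau=(V(0),V(1))\in\R^2$. The values of $g_+$ on $n\ge0$ do not depend on $\tau$. If $\lambda\in(0,16)$ is an eigenvalue, then $g_+(0)\ne0$, and $u_\lambda(n)=g_+(n)/g_+(0)$ for $n\ge2$. The equations at the sites $j=0,1$ read
\[
V(j)=\lambda-e^{-\kappa j}\Delta^2u_\lambda(j).
\]
They express $\tau$ as a smooth function of $\lambda$ alone, defined on the open set where $g_+(0)\ne0$. Hence (a) fails only for $\tau$ in a set of planar measure zero.

Suppose that (b) fails for $\tau$ and for $\tau+s(1,1)$, where $s\ne0$, with solutions $u$ and $u'$. Both are affine near $+\infty$ and near $-\infty$, so $\W_n(u,u')\to0$ at both ends. Summing \eqref{green} over $\Z$ gives
\[
u(0)u'(0)+u(1)u'(1)=0 .
\]
The vectors $(u(0),u(1))$ and $(u'(0),u'(1))$ are nonzero, by the form of the solutions on $n\le1$. So (b) fails for at most two points on each line parallel to $(1,1)$. The same argument applies to (c), where the solutions are combinations of $(-1)^n$ and $e^{-\kappa|n|}$ near each end. By Fubini's theorem, the set of $\tau$ satisfying (a)--(c) is dense in $\R^2$.
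\end{proof}

\subsection{Embedded eigenvalues are dense}

\begin{lemma}\label{lem:embed}
There are absolute constants $C_0,c_0>0$ with the following property. For every $\eps\in(0,1]$, a dense set of $V\in\mathcal X$ has an eigenvalue $\lambda\in(0,1)$ with
\[
\nu_0(\{\lambda\})>0,\qquad \sup_n\nu_n(\{\lambda\})\ge c_0\,\eps^{-1}\lambda^{1/4}.
\]
\end{lemma}

\begin{proof}
It suffices to approximate a potential $V_0\in\mathcal X$ supported in some interval $[0,R]$. In this proof $u_\lambda$ refers to $V_0$, and the constants implicit in $\lesssim$ are absolute.

We may assume that $c:=-\sum_mV_0(m)u_0(m)\ne0$. Otherwise, choose a site $m\ge2$ to the right of the support with $u_0(m)\ne0$. Adding a small multiple of $\delta_m$ to $V_0$ does not change $u_0$ up to that site, and it makes $c\ne0$.

\emph{Step 1: the eigenfunction.}
Let $L$ be an integer, large in terms of $V_0$ and $\eps$, and choose $\lambda$ so that $\kappa=\eps/L$. We have
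\[
u_\lambda(n)=e^{\kappa n}-\sum_mK_+(n-m)V_0(m)u_\lambda(m).
\]
Thus $u_\lambda(n)=cL^3k_L(n/L)$ for $n>R$, where
\[
k_L(x)=\frac1{cL^3}\Big(e^{\eps x}-\sum_mK(Lx-m)V_0(m)u_\lambda(m)\Big)
\]
and $K$ is defined for real arguments by \eqref{K}. As $L\to\infty$, the quantities $L\theta$, $L\mu$, $L\sin\theta$ and $L\sinh\kappa$ all tend to $\eps$. Hence
\[
k_L(x)\to k(x)=\frac{\sinh\eps x-\sin\eps x}{2\eps^3}\quad\text{in }C^4([0,3]).
\]
Here $k(x)\ge x^3/6$ and $\|k\|_{C^4([0,3])}\lesssim1$. Put
\[
g(n)=\chi(n/L)\frac{u_\lambda(n)}{cL^3}+\big(1-\chi(n/L)\big)\frac\eps{\sinh\kappa n},
\]
where the second term is read as zero for $n\le L$. For $L/2\le n\le3L$ we have $g(n)=\Gamma(n/L)$, where
\[
\Gamma(x)=\chi(x)k_L(x)+(1-\chi(x))\frac{\eps}{\sinh\eps x}.
\]
For large $L$, this function satisfies $\Gamma\asymp1$ and $|\Gamma^{(4)}|\lesssim1$ on $[1/2,3]$. In particular, $g(n)>0$ for all $n\ge L/2$.

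\emph{Step 2: the potential.}
Define $V(n)=V_0(n)$ for $n<L-2$, and $V(n)=\lambda-\Delta^2g(n)/g(n)$ for $n\ge L-2$. Then $(\Delta^2+V)g=\lambda g$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{Vbound}
|V(n)|\le C_0\,n^{-4}e^{-\kappa n},\qquad n\ge L-2 .
\end{equation}
We use the inequality $|\Delta^2F(n)|\le\sup_{|x-n|\le2}|F^{(4)}(x)|$ and the bound $\lambda\le\kappa^4\le L^{-4}$. For $n\le2L+2$, \eqref{Vbound} follows from the bounds on $\Gamma$.

For $n>2L+2$, put $y=\kappa n$ and write
\[
\frac1{\sinh y}=2e^{-y}+\rho(y),\qquad \rho(y)=\frac{e^{-2y}}{\sinh y}.
\]
The operator $\Delta^2-\lambda$ annihilates $e^{-\kappa n}$, and $|\rho(y)|+|\rho^{(4)}(y)|\lesssim y^{-5}e^{-2y}$ for all $y>0$. Hence
\[
|V(n)|\lesssim\kappa^4y^{-5}e^{-2y}\sinh y\le\kappa^4y^{-4}e^{-y}=n^{-4}e^{-\kappa n}.
\]
This proves \eqref{Vbound}. It follows that $V\in\mathcal X$, and that
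\[
\sum_nw(n)|V(n)-V_0(n)|\lesssim\eps^{-1}\sup_{n\ge L-2}\frac{w(n)}{n^3}\longrightarrow0\qquad(L\to\infty).
\]

\emph{Step 3: the spectral masses.}
For $n\le R$, $|g(n)|$ is at most $L^{-3}e^{\kappa n}$ times a constant depending on $V_0$. So the contribution of these sites to $\|g\|_{\ell^2}^2$ tends to $0$ as $L\to\infty$. For $R<n\le2L$ we have $|g(n)|\lesssim1$, and for $n>2L$ we have $g(n)\le L/n$. Therefore $\|g\|_{\ell^2}^2\lesssim L$ for large $L$. Since $g(2L)\ge1/\sinh2$,
\[
\nu_{2L}(\{\lambda\})\ge\frac{g(2L)^2}{\|g\|^2_{\ell^2}}\gtrsim\frac1L=\frac\kappa\eps\ge\frac{\lambda^{1/4}}\eps .
\]
Finally $g(0)\ne0$, so $\nu_0(\{\lambda\})>0$.
\end{proof}

\subsection{Conclusion of the proof}
For $\ell>0$ put
\[
\omega(\ell)=\int_0^\infty e^{-s}\eta\big(s/\sqrt\ell\,\big)\,ds .
\]
Then $\omega(\ell)\to0$ as $\ell\to0$. Let $\mathcal O_j$ be the set of $V\in\mathcal X$ for which there are an open interval $I\subset(0,1)$, a site $n$ and a number $b\in(0,1)$ with
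\begin{equation}\label{conc}
\nu_0(I)>j\,\omega(|I|),\qquad \nu_n((0,b))>j\,b^{1/4}.
\end{equation}
Spectral measures depend weakly continuously on $V$, so the measure of an open interval is lower semicontinuous. Hence $\mathcal O_j$ is open. It is dense by Lemma~\ref{lem:embed}: take $\eps<c_0/j$, let $I$ be a short interval around $\lambda$, and let $b$ be slightly larger than $\lambda$.

By Baire's theorem there is a potential $V\in\mathcal G\cap\bigcap_j\mathcal O_j$. It has the required decay, and it satisfies (i) by the definition of $\mathcal G$. By Lemma~\ref{lem:lap}, each $\nu_n$ agrees on $(0,16)$ with its absolutely continuous part $\nu_n^{ac}$.

To prove (ii), let $\nu$ be a finite positive measure whose Fourier transform $\hat\nu(t)=\int e^{-itx}d\nu(x)$ is $O(\eta(t))$ as $t\to\infty$. Then $|\hat\nu(t)|\le C\eta(t)$ for all $t\ge0$. If an interval $J$ has center $x_0$ and length at most $\ell$, then
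\begin{equation}\label{mod}
\frac{\nu(J)}2\le\int\frac{\ell^2\,d\nu(x)}{(x-x_0)^2+\ell^2}
=\ell\operatorname{Re}\int_0^\infty e^{-\ell t+ix_0t}\hat\nu(t)\,dt\le C\omega(\ell^2).
\end{equation}
The first function in (ii) is the Fourier transform of $\nu_0^{ac}$. The second is the Fourier transform of the average of the images of $\nu_0^{ac}$ under $x\mapsto\pm\sqrt x$. For $I\subset(0,1)$, both $I$ and $\{\sqrt x:x\in I\}$ have length at most $\ell=|I|^{1/2}$. If either function were $O(\eta(t))$, then \eqref{mod} would give $\nu_0(I)\le4C\omega(|I|)$ for all such $I$. This contradicts \eqref{conc} for large $j$.

To prove (iii), suppose that \eqref{est3} holds. Then, for all $n$ and $b\in(0,1)$,
\[
\frac{\nu_n((0,b))}{2b}\le\int\frac{d\nu_n^{ac}(x)}{x+b}
=\int_0^\infty e^{-t\sqrt b}\Big(\frac{\sin(t\sqrt H)}{\sqrt H}\Pac\Big)(n,n)\,dt\le Cb^{-3/4},
\]
with $C$ independent of $n$ and $b$. This again contradicts \eqref{conc} for large $j$. \qed

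\end{document}
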